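\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\io}{\int_\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\tm}{T_{\max}}

\begin{document}
\title{A short proof of global boundedness for a parabolic-parabolic
chemotaxis system with local sensing in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the Neumann problem for the chemotaxis system
\begin{align*}
\begin{cases}
u_t=\Delta(\gamma(v)u) &\mathrm{in}\ \Omega\times(0,\infty),\\[1mm]
\tau v_t=\Delta v-v+u &\mathrm{in}\ \Omega\times(0,\infty)
\end{cases}
\end{align*}
on a smooth bounded domain $\Omega\subset\mathbf{R}^n$, with $n\geq3$ and
$\tau>0$. Fujie and Senba proved that its classical solutions are global and
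bounded when $\gamma(v)=v^{-k}$ and $0<k<n/(n-2)$. We give a short proof of this
theorem, global existence included, from local solvability and classical bounds
for the Neumann heat kernel. The proof rests on one auxiliary function of two
time variables, which is monotone along suitable straight lines. It needs no
energy estimate, no Moser iteration, no regularity theorem for equations with
variable coefficients and no evolution operator.\\ \\
{\bf Key words:} chemotaxis; local sensing; uniform boundedness; heat kernel\\
{\bf AMS Classification:} 35B45, 35K08, 35K57, 92C17.
\end{abstract}

\section{Introduction}\label{sec:intro}
The subject of this paper is the system
\begin{align}\label{P}
\begin{cases}
u_t=\Delta(\gamma(v)u) &\mathrm{in}\ \Omega\times(0,\infty),\\[1mm]
\tau v_t=\Delta v-v+u &\mathrm{in}\ \Omega\times(0,\infty),\\[1mm]
\partial_\nu u=\partial_\nu v=0 &\mathrm{on}\ \partial\Omega\times(0,\infty),\\[1mm]
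u(\cdot,0)=u_0,\ v(\cdot,0)=v_0 &\mathrm{in}\ \Omega,
\end{cases}
\end{align}
posed on a smooth bounded domain $\Omega\subset\mathbf{R}^n$, $n\geq3$. It
describes cells of density $u$ which secrete a signal $v$, and whose motility
$\gamma(v)$ depends only on the amount of signal at their own position
(\cite{KS,Fu}).

Aggregation in \eqref{P} is slower than in the classical Keller--Segel system.
For motilities that decrease to zero, solutions are global (see \cite{FJ21} for
planar domains and \cite{FSa} for $n\geq3$), although for $\gamma(v)=e^{-v}$
some of them become unbounded as $t\to\infty$. For $\gamma(v)=v^{-k}$ the steady
states are those of the Keller--Segel system with sensitivity $k\log v$, whose
critical parameter was conjectured in \cite{FS18} to be $k=\frac{n}{n-2}$.
Boundedness for \eqref{P} in the whole range $0<k<\frac{n}{n-2}$ is due to
\begin{itemize}
\item Jiang and Lauren\c{c}ot \cite{JL} for $\tau=0$;
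\item Fujie and Senba \cite{FS}, and Jiang, Lauren\c{c}ot and Zhang \cite{JLZ},
for $\tau>0$.
\end{itemize}
Xiao and Jiang \cite{XJ} later extended the result to non-monotone motilities.

The proofs for $\tau>0$ that we know of follow one scheme. They start from the
function $W=(1-\Delta_N)^{-1}u$, where $\Delta_N$ is the Neumann Laplacian, and
from the identity
\begin{equation}\label{FJ}
W_t+\gamma(v)u=(1-\Delta_N)^{-1}(\gamma(v)u)
\end{equation}
of Fujie and Jiang \cite{FJ20,FJ21}. They compare $v$ with $W$ from both sides,
and bound $W$ by $L^p$-estimates and a Moser iteration. H\"older continuity of
$v$ then comes from the Krylov--Safonov or De Giorgi theory together with
Schauder estimates. Finally, the theory of non-autonomous evolution equations
bounds $u$ in $L^p$, and a further bootstrap bounds it in $L^\infty$. (A shorter
route to the bound on $u$ is given in \cite{SJ} for a different model, with
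indirect signal production.)

Our aim is to replace this whole scheme by a few pointwise inequalities. We work
under the following hypotheses.
\begin{description}
\item[(A1)] $\gamma\in C^3((0,\infty))$, \ $\gamma>0$, \
$\displaystyle\limsup_{z\to\infty}\gamma(z)<\infty$, \
$\displaystyle\lim_{z\to\infty}z^{\frac{n}{n-2}}\gamma(z)=\infty$.
\item[(A2)] $u_0,v_0\in W^{1,p_0}(\Omega)$ for some $p_0>n$, \
$0\leq u_0\not\equiv0$, \ $v_0>0$ on $\Ob$.
\end{description}

\begin{theo}\label{theo:main}
Let $n\geq3$ and $\tau>0$, and let {\bf (A1)} and {\bf (A2)} hold. Then
\eqref{P} has a unique global classical solution, and
\[
\sup_{t\geq0}\left(\|u(t)\|_{L^\infty(\Omega)}+\|v(t)\|_{L^\infty(\Omega)}\right)<\infty .
\]
In particular, this is true for $\gamma(v)=v^{-k}$ with $0<k<\frac{n}{n-2}$.
\end{theo}

\begin{rema}
The last assertion is \cite[Theorem 1.1]{FS}. We assume {\bf (A1)} because it is
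all that the proof uses. It also covers the motilities comparable to $v^{-k}$
considered in \cite{FS}, and those of \cite[Theorem 1.4]{XJ}, where
$\limsup_{z\to\infty}\gamma(z)<1/\tau$ and a two-sided algebraic bound are
required.
\end{rema}

The proof is built on the function
\[
\Phi(s,t)=\int_0^s e^{\sigma\Delta_N}u(t)\,d\sigma+\int_0^t(\gamma(v)u)(t')\,dt' ,
\]
for which the first equation of \eqref{P} takes the form
\[
\partial_s\Phi=e^{s\Delta_N}u,\qquad
\partial_t\Phi=e^{s\Delta_N}(\gamma(v)u).
\]
If $a\leq\gamma(v)\leq b$, then
$a\,\partial_s\Phi\leq\partial_t\Phi\leq b\,\partial_s\Phi$. So at each fixed
point $x$ we are left with two first order inequalities in the $(s,t)$-plane.
We integrate them along lines three times: to estimate $v$ by a potential of $u$
(Section \ref{sec:comparison}), to bound that potential (Section \ref{sec:v}),
and to show that it decays at small scales (Section \ref{sec:proof}). The decay
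makes $v$ H\"older continuous, and one application of Duhamel's formula then
bounds $u$. Section \ref{sec:discussion} comments on the exponent. The two
results that we quote are Proposition \ref{prop:local} and Lemma
\ref{lemm:kernel}.

Several ingredients have precedents. The first term of $\Phi$ is a truncated
version of $W$, the formula for $\partial_t\Phi$ corresponds to \eqref{FJ}, and
Lemma \ref{lemm:vw} is a version, at every scale, of the estimate $v\leq C(W+1)$
of \cite{FJ21}. The second term of $\Phi$ is familiar from reaction-diffusion
systems with mass control (\cite{FMT}). Bouton, Desvillettes and Dietert
\cite{BDD} use its monotonicity in time to compare it with solutions of the heat
equation, and deduce a H\"older estimate. Lemma \ref{lemm:lines} is a form of
that comparison, and Lemma \ref{lemm:decay} is a counterpart of that estimate,
proved here by Widman's hole-filling trick \cite{Wid}. An auxiliary heat flow is
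applied to an adjoint equation with rough coefficients, for another purpose, in
\cite{LMM}. Our last step is the classical freezing of coefficients, as in
Levi's parametrix method.

\section{Preliminaries}\label{sec:pre}
Local solvability follows from Amann's theory of triangular systems
\cite[Sections 14 and 15]{Amann}; see also \cite[Lemma 2.1]{FSa} and
\cite[Proposition 2.1]{JLZ}. A singularity of $\gamma$ at $0$ does no harm, since
$v\geq e^{-t/\tau}\min v_0$ as long as the solution exists.

\begin{prop}\label{prop:local}
Let $\tau>0$, let $\gamma\in C^3((0,\infty))$ be positive, and let {\bf (A2)}
hold. Then \eqref{P} has a unique maximal classical solution
\[
(u,v)\in\left(C([0,\tm);W^{1,p_0}(\Omega))\cap C^{2,1}(\Ob\times(0,\tm))\right)^2,
\qquad 0<\tm\leq\infty.
\]
It satisfies $u\geq0$, $v>0$ and $\io u(t)\,dx=m:=\io u_0\,dx$. If $u$ and $v$
are bounded on $\Omega\times(0,\tm)$, then $\tm=\infty$.
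\end{prop}

From now on the hypotheses of Theorem \ref{theo:main} are in force and $(u,v)$
is this solution. We regard $u(t)$ and $v(t)$ as elements of $C(\Ob)$, with its
norm $\|\cdot\|_\infty$ and its pointwise order. The letter $C$ stands for
positive constants that depend only on $\Omega$, $\tau$, $\gamma$, $u_0$ and
$v_0$.

Let $S(s)=e^{s\Delta_N}$ be the Neumann heat semigroup and $G(s,x,y)$ its
kernel. On $C(\Ob)$ this semigroup is strongly continuous, contractive and order
preserving, and
\begin{equation}\label{gen}
\frac{d}{ds}S(s)f=S(s)\Delta f\qquad
\mbox{if } f\in C^2(\Ob)\mbox{ and }\partial_\nu f=0 .
\end{equation}

\begin{lemm}\label{lemm:kernel}
There is $K=K(\Omega)\geq1$ such that, for $0<s\leq1$, $x,y\in\Ob$ and
$f\in C(\Ob)$,
\begin{gather}
K^{-1}s^{-\frac n2}e^{-\frac{K|x-y|^2}{s}}\leq G(s,x,y)
\leq Ks^{-\frac n2}e^{-\frac{|x-y|^2}{Ks}},\label{gauss}\\
|\partial_sG(s,x,y)|\leq Ks^{-1-\frac n2}e^{-\frac{|x-y|^2}{Ks}},\label{dt}\\
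\|\nabla S(s)f\|_\infty\leq Ks^{-\frac12}\|f\|_\infty .\label{grad}
\end{gather}
\end{lemm}

These are classical facts about the linear heat equation, and none of them needs
convexity of $\Omega$. For the upper bound in \eqref{gauss} see
\cite[Theorem 3.2.9]{Dav89}, for the lower bound \cite{CK}, and for both
\cite[Chapter 3]{GS}. The upper bound implies \eqref{dt} by \cite{Dav97}. For
\eqref{grad} see \cite[Lemma 1.3]{Win}.

We note two consequences of \eqref{gauss} for $0\leq f\in C(\Ob)$. The upper
bound and contractivity give
\begin{equation}\label{L1}
S(s)f\leq K\min\{s,1\}^{-\frac n2}\io f\,dx\qquad\mbox{for }s>0 .
\end{equation}
Comparing the upper bound at time $s$ with the lower bound at time $\lambda s$,
we get
\begin{equation}\label{harnack}
S(s)f\leq H_\lambda\,S(\lambda s)f\qquad
\mbox{for }\lambda\geq K^2\mbox{ and }0<s\leq\tfrac1\lambda,
\end{equation}
where $H_\lambda:=K^2\lambda^{n/2}$.

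The second equation of \eqref{P} will be used only through Duhamel's formula
\begin{equation}\label{duhamel}
v(t)=e^{-r}S(r)v(t-\tau r)+\int_0^re^{-s}S(s)u(t-\tau s)\,ds,
\qquad 0\leq\tau r\leq t<\tm .
\end{equation}
It gives the well-known lower bound for $v$ (cf.\ \cite[Lemma 3.1]{FS18}).

\begin{lemm}\label{lemm:lower}
There are constants $v_\ast,b>0$ such that $v\geq v_\ast$ and $\gamma(v)\leq b$
on $\Ob\times[0,\tm)$.
\end{lemm}
\begin{proof}
If $t\leq\tau$, then \eqref{duhamel} with $r=t/\tau$ gives
$v(t)\geq e^{-1}\min v_0$. If $t>\tau$, take $r=1$. By \eqref{gauss} there is
$\delta>0$ with $G\geq\delta$ for $\frac12\leq s\leq1$, so that
$v(t)\geq\delta m/(2e)$. This defines $v_\ast$, and
$b:=\sup_{z\geq v_\ast}\gamma(z)$ is finite by {\bf (A1)}.
\end{proof}

For $s\geq0$ and $0\leq t<\tm$ we define the auxiliary functions
\[
w(s,t):=\int_0^sS(\sigma)u(t)\,d\sigma,\qquad
\Phi(s,t):=w(s,t)+\int_0^t(\gamma(v)u)(t')\,dt' .
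\]
Both take values in $C(\Ob)$, both are nonnegative, and
\begin{equation}\label{wPhi}
w(s,t)=\Phi(s,t)-\Phi(0,t).
\end{equation}

\begin{lemm}\label{lemm:identity}
The function $\Phi$ is of class $C^1$ on $[0,\infty)\times[0,\tm)$, with
\begin{equation}\label{key}
\partial_s\Phi(s,t)=S(s)u(t),\qquad
\partial_t\Phi(s,t)=S(s)(\gamma(v)u)(t).
\end{equation}
In particular, $\Phi$ is nondecreasing in $s$ and in $t$.
\end{lemm}
\begin{proof}
The first formula is clear. For $t>0$ the function $f=(\gamma(v)u)(t)$ lies in
$C^2(\Ob)$ and satisfies $\partial_\nu f=0$ and $u_t(t)=\Delta f$. By \eqref{gen},
\[
\partial_t\Phi(s,t)=\int_0^sS(\sigma)\Delta f\,d\sigma+f=S(s)f .
\]
Finally, $\Phi$ and both right-hand sides in \eqref{key} are continuous up to
$t=0$.
\end{proof}

\section{Comparison estimates}\label{sec:comparison}
We first compare the values of $\Phi$ at two different times.

\begin{lemm}\label{lemm:lines}
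Let $0\leq h\leq t<\tm$, and suppose that $\gamma(v)\geq a>0$ on
$\Ob\times[0,t]$. Then
\[
\Phi(s+ah,t-h)\leq\Phi(s,t)\leq\Phi(s+bh,t-h)\qquad\mbox{for all }s\geq0 .
\]
\end{lemm}
\begin{proof}
For a constant $c>0$ and $0\leq\sigma\leq h$, \eqref{key} gives
\[
\frac{d}{d\sigma}\Phi(s+c\sigma,t-\sigma)
=S(s+c\sigma)\big[(c-\gamma(v))u\big](t-\sigma).
\]
This is nonpositive for $c=a$ and nonnegative for $c=b$.
\end{proof}

Along a steeper line, the same derivative dominates the integrand in
\eqref{duhamel}. This compares $v$ with $w$.

\begin{lemm}\label{lemm:vw}
Let $\lambda:=\max\{K^2,1+\tau b\}$. For $0\leq t<\tm$ and
$0\leq r\leq\min\{\frac1\lambda,\frac t\tau\}$,
\begin{equation}\label{vw-local}
\int_0^rS(s)u(t-\tau s)\,ds\leq H_\lambda\,w(\lambda r,t).
\end{equation}
Moreover,
\begin{equation}\label{vw}
v(t)\leq H_\lambda\,w(1,t)+C .
\end{equation}
\end{lemm}
\begin{proof}
Since $\lambda-\tau\gamma(v)\geq1$, it follows from \eqref{key} and
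\eqref{harnack} that, for $0<s<r$,
\[
\frac{d}{ds}\Phi(\lambda s,t-\tau s)
=S(\lambda s)\big[(\lambda-\tau\gamma(v))u\big](t-\tau s)
\geq H_\lambda^{-1}S(s)u(t-\tau s).
\]
The integral of the left-hand side over $(0,r)$ is
\[
\Phi(\lambda r,t-\tau r)-\Phi(0,t)\leq\Phi(\lambda r,t)-\Phi(0,t)=w(\lambda r,t),
\]
which proves \eqref{vw-local}. Now use \eqref{duhamel} with $r=t/\tau$. The
first term is at most $\|v_0\|_\infty$. The part of the integral where
$s\leq1/\lambda$ is at most $H_\lambda w(1,t)$ by \eqref{vw-local}, and the
rest is at most $Km\lambda^{n/2}$ by \eqref{L1}.
\end{proof}

\section{Boundedness of $v$}\label{sec:v}
The decay rate of $\gamma$ matters only in this section.

\begin{prop}\label{prop:v}
The quantities
\[
v^\ast:=\sup_{0\leq t<\tm}\|v(t)\|_\infty\quad\mbox{and}\quad
w^\ast:=\sup_{0\leq t<\tm}\|w(1,t)\|_\infty
\]
are finite.
\end{prop}

We deduce this from an estimate of $w$ in terms of the smallest motility.

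\begin{lemm}\label{lemm:w}
Let $0\leq t<\tm$, and suppose that $\gamma(v)\geq a>0$ on $\Ob\times[0,t]$. Then
\[
w(1,t)\leq\|u_0\|_\infty+Km(b+2)\,a^{-\frac{n-2}{n}} .
\]
\end{lemm}
\begin{proof}
Put $h:=a^{-\frac{n-2}{n}}$, so that $(ah)^{1-\frac n2}=h$. By \eqref{key} and
\eqref{L1},
\begin{equation}\label{slopes}
\partial_t\Phi(1,\cdot)\leq Kmb,\qquad
\partial_s\Phi(s,\cdot)\leq Kms^{-\frac n2}\quad(0<s\leq1).
\end{equation}
The first inequality gives
\begin{equation}\label{linear}
w(1,t)\leq\Phi(1,t)\leq\Phi(1,0)+Kmbt\leq\|u_0\|_\infty+Kmbt,
\end{equation}
which settles the case $t\leq h$. If $t>h$, then $\Phi(0,t)\geq\Phi(ah,t-h)$ by
Lemma \ref{lemm:lines}, and therefore
\[
w(1,t)=\Phi(1,t)-\Phi(0,t)\leq Kmbh+\big[\Phi(1,t-h)-\Phi(ah,t-h)\big].
\]
The bracket is nonpositive if $ah\geq1$. Otherwise, by \eqref{slopes}, it is at
most
\[
Km\int_{ah}^\infty s^{-\frac n2}\,ds=\frac{2Km}{n-2}(ah)^{1-\frac n2}\leq2Kmh .
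\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:v}]
Let $T<\tm$, $V:=\max_{\Ob\times[0,T]}v$ and
$a:=\min_{v_\ast\leq z\leq V}\gamma(z)$. By \eqref{vw} and Lemma \ref{lemm:w},
\begin{equation}\label{closing}
V\leq C_0\left(1+a^{-\frac{n-2}{n}}\right)
\end{equation}
with $C_0$ independent of $T$. The last condition in {\bf (A1)} says that
$\gamma(z)^{-\frac{n-2}{n}}=o(z)$ as $z\to\infty$. Hence
$C_0\gamma(z)^{-\frac{n-2}{n}}\leq\frac z2+C$ for all $z\geq v_\ast$, and
\eqref{closing} yields $V\leq\frac V2+C$. Thus $v^\ast<\infty$. Lemma
\ref{lemm:w}, applied with $a=\min_{v_\ast\leq z\leq v^\ast}\gamma(z)$, then gives
$w^\ast<\infty$.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}
We fix $t_0:=\min\{1,\tm/3\}$ and
$a:=\min_{v_\ast\leq z\leq v^\ast}\gamma(z)>0$, so that
\[
a\leq\gamma(v)\leq b\qquad\mbox{on }\Ob\times[0,\tm).
\]
The first step is to show that $w(r,t)$ is uniformly small when $r$ is small.

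\begin{lemm}\label{lemm:decay}
There is $\alpha\in(0,\frac12]$ such that $w(r,t)\leq Cr^\alpha$ for $0<r\leq1$
and $t_0\leq t<\tm$.
\end{lemm}
\begin{proof}
Set $\Lambda:=\max\{K^2,1+b/a\}$ and $r_0:=\min\{at_0,1/\Lambda\}$. Let
$0<r\leq r_0$ and $h:=r/a$. Then $h\leq t$ and $r+bh\leq\Lambda r$, so Lemma
\ref{lemm:lines} gives
\[
\Phi(r,t-h)\leq\Phi(0,t)\qquad\mbox{and}\qquad
\Phi(r,t)\leq\Phi(\Lambda r,t-h).
\]
Also $\partial_t\Phi(r,\cdot)\leq H_\Lambda\,\partial_t\Phi(\Lambda r,\cdot)$, by
\eqref{key} and \eqref{harnack}. These three inequalities and \eqref{wPhi} imply
\begin{align*}
w(r,t)&\leq\Phi(r,t)-\Phi(r,t-h)\\
&\leq H_\Lambda\big[\Phi(\Lambda r,t)-\Phi(\Lambda r,t-h)\big]\\
&\leq H_\Lambda\big[\Phi(\Lambda r,t)-\Phi(r,t)\big]
=H_\Lambda\big[w(\Lambda r,t)-w(r,t)\big].
\end{align*}
Choose $\alpha\in(0,\frac12]$ with $H_\Lambda/(1+H_\Lambda)\leq\Lambda^{-\alpha}$.
Adding $H_\Lambda w(r,t)$ to both sides, we find
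\[
w(r,t)\leq\Lambda^{-\alpha}w(\Lambda r,t)\qquad\mbox{for }0<r\leq r_0 .
\]
If $j\geq0$ is the integer with $r_0/\Lambda<\Lambda^jr\leq r_0$, it follows that
\[
w(r,t)\leq\Lambda^{-j\alpha}w^\ast\leq(\Lambda r/r_0)^\alpha w^\ast .
\]
For $r_0<r\leq1$ the same final bound holds because $w(r,t)\leq w^\ast$.
\end{proof}

On short time intervals, then, $v$ is close to a solution of the heat equation,
and it inherits part of the regularity of that solution.

\begin{lemm}\label{lemm:holder}
For $x,y\in\Ob$ and $t_0\leq t'\leq t<\tm$,
\[
|v(x,t)-v(y,t')|\leq Cd^\alpha,\qquad\mbox{where }d:=|x-y|+\sqrt{t-t'} .
\]
\end{lemm}
\begin{proof}
By \eqref{duhamel}, \eqref{vw-local} and Lemma \ref{lemm:decay},
\begin{equation}\label{caloric}
\|v(t)-S(r)v(t-\tau r)\|_\infty
\leq v^\ast r+H_\lambda\|w(\lambda r,t)\|_\infty\leq Cr^\alpha
\end{equation}
whenever $t_0\leq t<\tm$ and $0<r\leq\min\{\frac1\lambda,\frac t\tau\}$.

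Since $v$ is bounded, we may assume
$0<d\leq\min\{\tau,\frac{t_0}{\tau},\frac1{2\lambda}\}$. Put $r:=d+(t-t')/\tau$.
Then $d\leq r\leq d+d^2/\tau\leq2d$ and $t-\tau r=t'-\tau d\geq0$. Let
$f:=v(t'-\tau d)$. Applying \eqref{caloric} to the pairs $(t,r)$ and $(t',d)$, we
obtain
\[
|v(x,t)-v(y,t')|\leq Cd^\alpha+\|S(r)f-S(d)f\|_\infty+|S(d)f(x)-S(d)f(y)| .
\]
By \eqref{dt}, the second term on the right is at most $Cv^\ast(r-d)/d\leq Cd$.
As $\Omega$ is a smooth bounded domain, $x$ and $y$ are joined in $\Ob$ by a curve
of length at most $C|x-y|$. So by \eqref{grad} the third term is at most
$Cv^\ast|x-y|d^{-1/2}\leq Cd^{1/2}$. The claim follows because $d\leq1$ and
$\alpha\leq\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $2t_0<T<\tm$ and $U:=\max_{\Ob\times[0,T]}u$, and let
$0<r\leq\min\{t_0,1/b\}$. Fix $(x,t)\in\Ob\times[2t_0,T]$, and freeze the
motility at the value $c:=\gamma(v(x,t))\in[a,b]$. For $0<\sigma\leq r$, the first
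equation of \eqref{P} and \eqref{gen} give
\begin{align*}
\frac{d}{d\sigma}\big(S(c\sigma)u(t-\sigma)\big)(x)
&=\Big(S(c\sigma)\Delta\big[(c-\gamma(v))u\big](t-\sigma)\Big)(x)\\
&=\io(\partial_sG)(c\sigma,x,y)\,\big[(c-\gamma(v))u\big](y,t-\sigma)\,dy .
\end{align*}
Since $\gamma$ is Lipschitz continuous on $[v_\ast,v^\ast]$ and
$t-\sigma\geq t_0$, Lemma \ref{lemm:holder} and \eqref{dt} bound the absolute
value of the last integral by
\[
CU(a\sigma)^{-1-\frac n2}\int_{\mathbf{R}^n}
e^{-\frac{|\xi|^2}{Kb\sigma}}\big(|\xi|+\sqrt\sigma\big)^\alpha\,d\xi
=C_1U\sigma^{\frac\alpha2-1},
\]
where $C_1$ does not depend on $x$, $t$, $r$ or $T$. We integrate over
$0<\sigma<r$ and estimate $S(cr)u(t-r)$ by \eqref{L1}. The result is
\[
u(x,t)\leq Km(ar)^{-\frac n2}+\frac{2C_1}{\alpha}\,r^{\frac\alpha2}\,U .
\]
Now fix $r$, independently of $T$, so small that
$\frac{2C_1}{\alpha}r^{\alpha/2}\leq\frac12$. Then
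\[
U\leq\max\Big\{\max_{\Ob\times[0,2t_0]}u,\ 2Km(ar)^{-\frac n2}\Big\}.
\]
Thus $u$ is bounded on $\Ob\times[0,\tm)$, and so is $v$ by Proposition
\ref{prop:v}. Proposition \ref{prop:local} gives $\tm=\infty$, and the theorem
follows.
\end{proof}

\section{Discussion}\label{sec:discussion}
The exponent $\frac{n}{n-2}$ arises from the balance of two terms in Lemma
\ref{lemm:w}. Going back a time $h$ costs a multiple of $h$. In return, the
cells have diffused at rate at least $a$ in the meantime, and this leaves only a
multiple of $(ah)^{1-n/2}$. The two terms are equal when $h=a^{-(n-2)/n}$. For
$\gamma(v)=v^{-k}$, inequality \eqref{closing} therefore reads
\[
V\leq C_0\left(1+V^{\frac{k(n-2)}{n}}\right),
\]
whose right-hand side is sublinear exactly when $k<\frac{n}{n-2}$.

The last condition in {\bf (A1)} was used only in the proof of Proposition
\ref{prop:v}. Without it, \eqref{vw} and \eqref{linear} still give
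\[
\|v(t)\|_\infty+\|w(1,t)\|_\infty\leq C(1+t).
\]
If $\tm$ were finite, then $v^\ast$ and $w^\ast$ would be finite, and Section
\ref{sec:proof} would bound $u$, contrary to Proposition \ref{prop:local}. The
same argument thus proves global existence for every positive
$\gamma\in C^3((0,\infty))$ that is bounded at infinity, and in particular for
$\gamma(v)=v^{-k}$ with any $k>0$ (compare \cite{FSa,XJ}). It does not decide
whether unbounded solutions exist for $k\geq\frac{n}{n-2}$, as conjectured in
\cite{FS}.

\end{document}
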